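\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\restriction}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbb B}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Prob}{Prob}

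\begin{document}

\title{Measures instead of creatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03E35; Secondary 03E75, 28A20}

\begin{abstract}
Ros{\l}anowski and Shelah constructed a model of ZFC in which
\begin{itemize}
\item all sup-measurable functions on the plane are Lebesgue measurable, and
\item each function from $\bR$ to $\bR$ coincides with a continuous function
on a non-null set.
\end{itemize}
We give a short proof of their theorem. Our conditions are probability
measures of finite energy on the branches of a tree, and the main property of
the forcing comes from a second moment estimate. A single fact about the
iteration, that every name for a real has a law in the ground model, replaces
both the preservation theorems for non-null sets and the analysis of
templates.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of two consistency results on real functions. The
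first concerns a notion which arose in the study of the equation $y'=f(x,y)$.

\begin{definition}
Call $f:\bR^2\to\bR$ \emph{sup-measurable} if $x\mapsto f(x,g(x))$ is Lebesgue
measurable whenever $g:\bR\to\bR$ is.
\end{definition}

CH yields a sup-measurable function which is not measurable (Grande and
Lipi\'nski \cite{GL}). The second result goes back to von Weizs\"acker
\cite{vW}. Assuming that all sets of size less than the continuum are null, he
found a function which agrees with no Borel function on a non-null set. In
both cases it was asked whether the extra assumption can be dropped. The
category version of the second question was settled by Shelah \cite{Sh473},
and the two questions themselves by Ros{\l}anowski and Shelah \cite{RS}. They
proved that if ZFC is consistent, then it remains so after adding both of the
following statements.
\begin{enumerate}
\item[(A)] Every sup-measurable function is Lebesgue measurable.
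\item[(B)] Every $f:\bR\to\bR$ agrees with some continuous $g:\bR\to\bR$ on a
set of positive outer Lebesgue measure.
\end{enumerate}

Their proof, the only earlier one we know of, has three substantial parts.
The theory of measured creatures produces a proper forcing which adds a
continuous function passing through a large part of each old set of full outer
measure. Shelah's preservation theorem for nep forcings keeps this part large
during a countable support iteration. Finally, to obtain (B), random reals are
added along the way and the conditions of the iteration are analysed by means
of templates.

We keep the plan of \cite{RS}. In particular, the property of the generic
function in Proposition \ref{crucial}, the use of random reals, and the idea
of reducing (B) to the principle behind (A) all come from that paper. The
three parts, however, are replaced. The forcing has a one-line definition, and
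two short estimates (Lemmas \ref{approx} and \ref{percolation}) give all that
is needed of it. The second and third parts both follow in a few lines from
Theorem \ref{law}.

The tools have the following sources. Theorem \ref{law} is a version of the
iteration theorem for polar forcings of Larson and Zapletal \cite{LZ}. We
prove it directly, in a form which needs no definability assumptions. The
fusion in Lemma \ref{reading} is of a standard kind; compare Baumgartner
\cite[\S7]{Ba} and Schilhan \cite[\S2]{Sc}. Our forcing is a relative of the
Hausdorff measure forcings of Farah and Zapletal \cite{FZ}, and the use of
Fubini's theorem to preserve outer measure follows Zapletal \cite[\S4]{Za}.
Lemma \ref{percolation} is an instance of the energy method for percolation on
trees and for random measures; see Lyons \cite{Ly} and Kahane \cite{Kah}.

Section 2 treats forcing with measures in general, and Section 3 the
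particular forcing we use. In Section 4 we build the model and prove (A). In
Section 5 we prove (B) in the same model. No result of \cite{RS} is used.

\medskip
\noindent{\bf Notation:}\quad Contrary to \cite{RS}, $q\le p$ means that $q$
is the stronger condition.
\begin{enumerate}
\item A condition $p$ in a countable support iteration has countable domain,
and $p(\alpha)$ is forced by every condition to lie in the $\alpha$-th
iterand. A \emph{submodel} is a countable elementary submodel of a
sufficiently large $H(\theta)$.
\item All measures are Borel measures, except in Remark \ref{extremal}. For a
Polish space $Z$, the Polish spaces of probability measures on $Z$ and of
compact subsets of $Z$ are $\Prob(Z)$ and $\cK(Z)$. The closed support of
$\mu$ is $\supp\mu$. If $\mu(C)>0$, then $\mu_C=\mu(\,\cdot\cap C)/\mu(C)$.
\item For $\mu\in\Prob(Z)$, a set is \emph{$\mu$-thick} if it has outer
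measure $1$, that is, if it meets every compact set of positive measure.
\item We put $W=\{w\in\omega^\omega:(\forall i)\,w(i)\le i\}$, and $T$ is the
tree of finite initial segments of members of $W$. It has $n!$ nodes of length
$n$. For $s\in T$, $|s|$ is the length of $s$ and
$[s]=\{w\in W:s\subseteq w\}$. Convergence in $\Prob(W)$ is convergence on
each cylinder $[s]$.
\item We put $X=2^T$ and $Y=2^\omega$. The uniform product measure on each of
$W$, $X$, $Y$ and $X\times Y$ is called $\lambda$, and \emph{thick} means
$\lambda$-thick.
\item Borel sets, Borel maps and measures are given by codes and are
reinterpreted in extensions. We use without comment the absoluteness of
inclusions between Borel sets and of the measure of a Borel set.
\end{enumerate}

We recall the textbook facts on which the proof rests. For the first two see
\cite[Ch.~III]{Sh} and \cite[\S2]{Ab}, and for the last sentence of Fact
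\ref{omega2} see \cite[\S5]{Ba}.

\begin{fact}\label{proper}
Let $\langle\bP_\alpha,\dot\bM_\alpha:\alpha<\gamma\rangle$ be a countable
support iteration of proper forcings which belongs to a submodel $N$. Let
$\alpha\le\beta\le\gamma$ be in $N$, and let $p\in\bP_\beta\cap N$. Then every
$N$-generic $r\le p\rest\alpha$ in $\bP_\alpha$ is the restriction of an
$N$-generic $r'\le p$ in $\bP_\beta$. If $\beta=\alpha+1$, then $r'(\alpha)$
may be any name which $r$ forces to be an $N[\dot G_\alpha]$-generic condition
below $p(\alpha)$.
\end{fact}

\begin{fact}\label{omega2}
Assume CH, and iterate proper forcings of size at most continuum, with
countable support, for $\omega_2$ steps. Let $\bV_\alpha$ be the extension
after $\alpha$ steps. The iteration is proper and $\aleph_2$-cc, and CH holds
in $\bV_\alpha$ for $\alpha<\omega_2$. If $\delta$ has uncountable cofinality,
then each real of $\bV_\delta$ lies in some $\bV_\alpha$ with $\alpha<\delta$.
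The model $\bV_{\omega_2}$ is a generic extension of each $\bV_\alpha$ by the
countable support iteration, formed in $\bV_\alpha$, of the remaining
iterands.
\end{fact}

\begin{fact}[{\cite[17.41, 17.35]{Ke}, \cite[Lemma 3.22]{Kal}}]\label{meas}
\leavevmode
\begin{enumerate}
\item Any two atomless probability measures on Polish spaces are carried to
each other by a Borel isomorphism.
\item If $\nu\in\Prob(\bR^2)$ has first marginal $\nu'$, then there is a Borel
map $a\mapsto\nu^a\in\Prob(\bR)$ such that
$\nu(B)=\int\nu^a\{b:(a,b)\in B\}\,d\nu'(a)$ for all Borel $B$.
\item For each nonempty Polish space $Z$ there is a Borel map
$\Phi:\Prob(Z)\times Y\to Z$ such that $\Phi(\mu,\cdot)$ carries $\lambda$ to
$\mu$, for every $\mu$.
\end{enumerate}
\end{fact}

\section{Measures as conditions}

\begin{definition}\label{adm}
Let $\lambda\in\bM\subseteq\Prob(W)$, and preorder $\bM$ by letting
$\nu\le\mu$ if $\supp\nu\subseteq\supp\mu$. We call $\bM$ \emph{admissible} if
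it carries a complete metric $d$ and the following hold.
\begin{enumerate}
\item[$(\alpha)$] If $\mu\in\bM$, $C$ is closed and $\mu(C)>0$, then
$\mu_C\in\bM$.
\item[$(\beta)$] Convergence in $d$ implies convergence in $\Prob(W)$.
\item[$(\gamma)$] If $\mu\in\bM$, $\varepsilon>0$ and $D\subseteq\bM$ is open
dense (in the sense of forcing), then there is $\nu\le\mu$ with
$d(\nu,\mu)<\varepsilon$ such that some countable subset of $D$ is predense
below $\nu$.
\end{enumerate}
\end{definition}

Note that $\nu\le\mu$ just when $\nu$ vanishes on every cylinder on which
$\mu$ vanishes. So the limit of a decreasing $d$-Cauchy sequence is a lower
bound of the sequence.

\begin{example}\label{random}
Let $\bB$ consist of the $\mu\in\Prob(W)$ which have a bounded density with
respect to $\lambda$. Their supports have positive $\lambda$-measure, and
every Borel set of positive $\lambda$-measure contains such a support. Thus
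$\bB$ is the random real forcing. As it is ccc, it is admissible with the
discrete metric: take $\nu=\mu$ in $(\gamma)$.
\end{example}

\begin{lemma}\label{basic}
Let $\bM$ be admissible.
\begin{enumerate}
\item There is a name $\dot w$ for a point of $W$, the \emph{generic point},
such that for $\mu,\nu\in\bM$ we have $\nu\forces\dot w\in\supp\mu$ if and
only if $\nu\le\mu$. Hence the generic filter consists of the conditions whose
support contains $\dot w$.
\item If $N$ is a submodel containing $\bM$ and $d$, $\mu\in\bM\cap N$ and
$n<\omega$, then there is an $N$-generic $\nu\le\mu$ with
$d(\nu,\mu)\le2^{-n}$. In particular, $\bM$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By $(\alpha)$, for each $m$ the conditions supported in a cylinder of
length $m$ are dense. The cylinders chosen in this way by the generic filter
shrink to a point $\dot w$. The support of a member of the filter is closed
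and meets all these cylinders, so it contains $\dot w$. If $\nu\not\le\mu$,
pick $s$ with $\nu[s]>0=\mu[s]$. Then $\nu_{[s]}\le\nu$ forces
$\dot w\notin\supp\mu$.

(2) List the open dense sets in $N$ as $D_0,D_1,\dots$ and put $\mu_0=\mu$. By
$(\gamma)$ and elementarity, choose $\mu_{j+1}\le\mu_j$ in $N$ such that
$d(\mu_{j+1},\mu_j)<2^{-n-j-1}$ and $D_j\cap N$ is predense below $\mu_{j+1}$.
Let $\nu=\lim_j\mu_j$.
\end{proof}

For the rest of this section,
$\langle\bP_\alpha,\dot\bM_\alpha:\alpha<\gamma\rangle$ is a countable support
iteration of admissible forcings, with metrics $\dot d_\alpha$ and generic
points $\dot w_\alpha$.

\begin{lemma}\label{reading}
Let $p\in\bP_\gamma$ and let $\dot z$ be a name for a point of a Polish space
$Z$. There are $q\le p$, a countable set $S$ with
$\dom q\subseteq S\subseteq\gamma$, and Borel maps $H:W^S\to Z$ and
$F_\alpha:W^{S\cap\alpha}\to\Prob(W)$ such that, writing
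$\bar w_\alpha=\langle\dot w_\xi:\xi\in S\cap\alpha\rangle$,
\[q\forces\dot z=H(\bar w_\gamma)\qquad\text{and}\qquad
q\rest\alpha\forces q(\alpha)=F_\alpha(\bar w_\alpha)\quad\text{for }
\alpha\in S.\]
\end{lemma}

\begin{proof}
We choose submodels $N_0\in N_1\in\cdots$ containing the given objects, finite
sets $E_0\subseteq E_1\subseteq\cdots$, and conditions
$p=p_0\ge p_1\ge\cdots$ such that
\begin{itemize}
\item $p_n\in N_n$, $E_n\subseteq N_n\cap\gamma$, and $p_{n+1}$ is
$N_n$-generic,
\item $p_{n+1}\rest\alpha\forces
\dot d_\alpha(p_{n+1}(\alpha),p_n(\alpha))\le2^{-n}$ for $\alpha\in E_n$.
\end{itemize}
The condition $p_{n+1}$ is built from left to right by finitely many
applications of Fact \ref{proper}. At a coordinate $\alpha\in E_n$ we use
Lemma \ref{basic}(2) for $N_n[\dot G_\alpha]$. Put $N=\bigcup_nN_n$ and
$S=N\cap\gamma$. By bookkeeping we arrange that $\bigcup_nE_n=S$.

Define $q$, with domain $S$, by recursion. If $q\rest\alpha$ is below all
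$p_n\rest\alpha$, then it forces $\langle p_n(\alpha):n<\omega\rangle$ to be a
decreasing Cauchy sequence, and we let $q(\alpha)$ name its limit. Thus
$q\le p_n$ for all $n$. It follows that $q$ is $N$-generic, and so is
$q\rest\alpha\in\bP_\alpha$ for $\alpha\in S$.

We show by induction on $\alpha\in S\cup\{\gamma\}$ that if $\dot u\in N$ is a
$\bP_\alpha$-name for a point of $Z$ or of $\Prob(W)$, then there is a Borel
map which $q\rest\alpha$ forces to send $\bar w_\alpha$ to $\dot u$. For
$r\in\bP_\alpha\cap N$ it is forced that
\[r\in\dot G_\alpha\iff(\forall\xi\in\dom r)\ \dot w_\xi\in\supp r(\xi),\]
because, by Lemma \ref{basic}(1), a condition forces the right side just when
it is below $r$. Here $\dom r\subseteq S\cap\alpha$ and each $r(\xi)$ lies in
$N$. So by the inductive hypothesis, below $q\rest\alpha$ the statement
``$r\in\dot G_\alpha$'' is equivalent to a Borel property of $\bar w_\alpha$.
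The same is then true of ``$\dot u\in O$'' for each $O$ in a countable base
lying in $N$. Indeed, by genericity this statement holds just when
$\dot G_\alpha$ contains one of the countably many $r\in\bP_\alpha\cap N$
which force it. A point is recovered in a Borel way from the set of its basic
neighbourhoods, so the induction is complete.

Taking $\dot u=\dot z$ gives $H$. For $\alpha\in S$, let $F_\alpha$ be the
pointwise limit of the maps obtained for the names $p_n(\alpha)$, with value
$\lambda$ where the limit does not exist.
\end{proof}

\begin{definition}
Let $\dot z$ be a name for a point of a Polish space $Z$. A \emph{law of
$\dot z$ below $p$} is a measure $\nu\in\Prob(Z)$ such that $\nu(B)=0$ for
every ground model Borel set $B$ with $p\forces\dot z\notin B$.
\end{definition}

\begin{theorem}\label{law}
Every $\bP_\gamma$-name $\dot z$ for a point of a Polish space has a law below
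every $p\in\bP_\gamma$.
\end{theorem}

\begin{proof}
Take $q,S,H,F_\alpha$ from Lemma \ref{reading}. We treat the $F_\alpha$ as the
transition probabilities of a random process. Given $\xi\le\beta\le\gamma$ and
$u\in W^{S\cap\xi}$, extend $u$ to $v\in W^{S\cap\beta}$ by the recursion
\[v(\zeta)=\Phi\big(F_\zeta(v\rest\zeta),y_\zeta\big)\qquad
(\zeta\in S,\ \xi\le\zeta<\beta),\]
where $\Phi$ is from Fact \ref{meas}(3) and the $y_\zeta\in Y$ are independent
with distribution $\lambda$. As $S$ is countable, $v$ is a Borel function of
$u$ and the $y_\zeta$. Let $\pi^\beta_u$ be the distribution of $v$. It
concentrates on extensions of $u$ and depends on $u$ in a Borel way. By
Fubini's theorem,
\begin{equation}\label{fubini}
\pi^\beta_u(B)=\int\pi^\beta_{u'}(B)\,d\pi^\eta_u(u')\qquad
(\xi\le\eta\le\beta).
\end{equation}
The same construction defines these measures in every extension.

\begin{claim}
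Let $\alpha\le\beta\le\gamma$ and let $\dot B$ be a $\bP_\alpha$-name for a
Borel subset of $W^{S\cap\beta}$. Suppose that $r\in\bP_\alpha$ is below
$q\rest\alpha$ and forces $\pi^\beta_{\bar w_\alpha}(\dot B)>0$. Then there is
$r'\le q\rest\beta$ in $\bP_\beta$ such that $r'\rest\alpha=r$ and
$r'\forces\bar w_\beta\in\dot B$.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on $\beta$, for all $\alpha$, $r$ and $\dot B$ at once. The
case $\beta=\alpha$ is trivial, so let $\beta>\alpha$. By inner regularity we
may assume that $\dot B$ names a closed set.

For $\alpha\le\xi<\beta$, call a condition of $\bP_\xi$ \emph{promising} if it
is below $q\rest\xi$ and forces $\pi^\beta_{\bar w_\xi}(\dot B)>0$. Thus $r$
is promising. If $\xi\le\eta<\beta$, then every promising condition of
$\bP_\xi$ is the restriction of a promising condition of $\bP_\eta$. To see
this, apply the inductive hypothesis to the set
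$\{u'\in W^{S\cap\eta}:\pi^\beta_{u'}(\dot B)>0\}$, which by \eqref{fubini} is
forced to have positive $\pi^\eta_{\bar w_\xi}$-measure.

Suppose that $\beta=\eta+1$, and extend $r$ in this way to a promising
$r^*\in\bP_\eta$. If $\eta\notin S$, then $\pi^\beta_{\bar w_\eta}$ is the
point mass at $\bar w_\eta=\bar w_\beta$, and $r'=r^*$ works. If $\eta\in S$,
then $r^*$ forces that $q(\eta)=F_\eta(\bar w_\eta)$ gives positive measure to
the closed set $\dot C=\{w:\bar w_\eta{}^\frown\langle w\rangle\in\dot B\}$.
Let $r'$ be $r^*$ followed by a name for $q(\eta)_{\dot C}$.

Suppose that $\beta$ is a limit. Choose
$\alpha=\alpha_0<\alpha_1<\cdots<\beta$ with
$S\cap\beta\subseteq\bigcup_n\alpha_n$, and promising conditions
$r_n\in\bP_{\alpha_n}$ with $r_0=r$ and $r_{n+1}\rest\alpha_n=r_n$. Their
union $r'$ is below $q\rest\beta$, and it forces that each $\bar w_{\alpha_n}$
has an extension in $\dot B$. Since $\dot B$ is closed, $r'$ forces
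$\bar w_\beta\in\dot B$.
\end{proof}

Let $\nu$ be the image of $\pi^\gamma_\emptyset$ under $H$. If $\nu(B)>0$,
then the claim, for $\alpha=0$, $\beta=\gamma$ and the set $H^{-1}[B]$, gives
a condition below $q$ which forces $\dot z\in B$. So $\nu$ is a law of
$\dot z$ below $p$.
\end{proof}

\begin{corollary}\label{preserve}
Every thick set $A\subseteq X$ remains thick after forcing with $\bP_\gamma$.
\end{corollary}

\begin{proof}
Suppose that $p$ forces $\dot C\in\cK(X)$ to have positive measure and to miss
$A$. Let $\nu$ be a law of $\dot C$ below $p$. Then $\lambda(C)>0$ for
$\nu$-almost all $C$. The Borel function $x\mapsto\nu\{C:x\in C\}$ vanishes on
$A$, and hence almost everywhere. But by Fubini's theorem its integral is
$\int\lambda(C)\,d\nu(C)>0$.
\end{proof}

\section{The finite energy forcing}

\begin{definition}
For a finite signed measure $\mu$ on $W$ and an integer $k\ge2$, the
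\emph{$k$-energy} of $\mu$ is
\[\|\mu\|_k^2=\sum_{s\in T}k^{|s|}\mu[s]^2.\]
Let $\bQ=\{\mu\in\Prob(W):\|\mu\|_k<\infty\text{ for all }k\ge2\}$, preordered
by inclusion of supports.
\end{definition}

We have $\lambda\in\bQ$, since $\|\lambda\|_k^2=\sum_nk^n/n!$. Also
$\|\mu_C\|_k\le\|\mu\|_k/\mu(C)$, so $\bQ$ satisfies \ref{adm}$(\alpha)$.

\begin{lemma}\label{approx}
Let $D\subseteq\bQ$ be open dense, $\mu\in\bQ$, $k\ge2$ and $\varepsilon>0$.
Then there is a finite convex combination $\nu$ of members of $D$, all below
$\mu$, with $\|\nu-\mu\|_k<\varepsilon$.
\end{lemma}

\begin{proof}
Fix $n$ with $3\sum_{|t|\ge n}k^{|t|}\mu[t]^2<\varepsilon^2$. Call $s\in T$
\emph{good} if $|s|\ge n$ and there is $\nu^s\in D$ such that
\[\nu^s\le\mu,\qquad\nu^s[s]=1,\qquad
\sum_{t\supseteq s}k^{|t|}\nu^s[t]^2\le2k^{|s|}.\]
Let $U$ be the union of the cylinders $[s]$ with $s$ good.

We first show that $\mu(U)=1$. Otherwise pick $\rho\in D$ below
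$\mu_{W\setminus U}$, so that $\rho(U)=0$. The tails
$b_m=\sum_{|t|\ge m}k^{|t|}\rho[t]^2$ satisfy
$0<b_m\le3^{-m}\|\rho\|_{3k}^2$, so $b_{m+1}\le b_m/2$ for some $m\ge n$. Then
$b_m\le2(b_m-b_{m+1})$, that is,
\[\sum_{|s|=m}\ \sum_{t\supseteq s}k^{|t|}\rho[t]^2\le
\sum_{|s|=m}2k^{|s|}\rho[s]^2.\]
The terms with $\rho[s]=0$ vanish on both sides. Hence for some $s$ with
$\rho[s]>0$ the term on the left is at most the term on the right. Now
$\rho_{[s]}$ witnesses that $s$ is good, which contradicts $\rho(U)=0$.

Let $J$ be the set of minimal good nodes. Their cylinders partition $U$, so
$\sigma=\sum_{s\in J}\mu[s]\,\nu^s$ is a probability measure, and
$\sigma[t]=\mu[t]$ unless $t$ extends a member of $J$. Therefore
\[\|\sigma-\mu\|_k^2\le
\sum_{s\in J}\sum_{t\supseteq s}k^{|t|}\big(\sigma[t]^2+\mu[t]^2\big)\le
2\sum_{s\in J}k^{|s|}\mu[s]^2+\sum_{|t|\ge n}k^{|t|}\mu[t]^2<\varepsilon^2.\]
By dominated convergence, the finite partial sums of $\sigma$ tend to $\sigma$
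in $\|\cdot\|_k$. Their total masses tend to $1$. So a sufficiently long
partial sum, once normalized, is the required $\nu$.
\end{proof}

\begin{proposition}
The forcing $\bQ$ is admissible.
\end{proposition}

\begin{proof}
Put $d(\mu,\nu)=\sum_{k\ge2}2^{-k}\min\{1,\|\mu-\nu\|_k\}$. A $d$-Cauchy
sequence converges on each cylinder, hence in $\Prob(W)$. By Fatou's lemma it
converges to the same limit in each norm. So $d$ is complete and $(\beta)$
holds.

The norms increase with $k$, so $d(\mu,\nu)\le\|\mu-\nu\|_k+2^{-k}$. Thus
Lemma \ref{approx} gives conditions $\nu\le\mu$, arbitrarily $d$-close to
$\mu$, whose support is a finite union of supports of members of $D$. By Lemma
\ref{basic}(1), whose proof used only $(\alpha)$, such a $\nu$ forces one of
these members into the generic filter. This proves $(\gamma)$.
\end{proof}

A point $x\in X=2^T$ labels the nodes of $T$ with zeros and ones. Reading the
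labels along a branch $w\in W$ gives a continuous function
\[h_w:X\to Y,\qquad h_w(x)(i)=x\big(w\rest(i+1)\big).\]
For random $x$ and $y$, the branches with $h_w(x)=y$ are those which survive a
percolation on $T$ with parameter $1/2$. The next lemma says that conditions
withstand this percolation.

\begin{lemma}\label{percolation}
Let $\mu\in\bQ$, and let $L\subseteq W\times X$ be compact with
$(\mu\times\lambda)(L)>0$. Then for all $(x,y)$ in some Borel subset of
$X\times Y$ of positive measure, the set
\[K^{x,y}=\{w\in W:(w,x)\in L\text{ and }h_w(x)=y\}\]
contains the support of a member of $\bQ$.
\end{lemma}

\begin{proof}
Regard $(x,y)$ as a random point with distribution $\lambda$, and write $\bE$
for expectation. Define random compact sets and random measures by
\[K_n=\{w:(w,x)\in L\text{ and }h_w(x)\rest n=y\rest n\},\qquad
\mu_n=2^n\mu(\,\cdot\cap K_n).\]
The sets $K_n$ decrease to $K^{x,y}$. The two possible values of $y(n)$ split
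$K_n$ into two parts. So for each $s\in T$ the sequence $\mu_n[s]$ is a
martingale with respect to the $\sigma$-algebras generated by $(x,y\rest n)$.

Let $\ell=\ell(w,w')\le\infty$ be the length of the longest common initial
segment of $w$ and $w'$. For every finite measure $\sigma$ on $W$ we have
$\|\sigma\|_k^2=\iint\sum_{i\le\ell}k^i\,d\sigma\,d\sigma$, and therefore
\[\iint k^\ell\,d\sigma\,d\sigma\le\|\sigma\|_k^2\le
2\iint k^\ell\,d\sigma\,d\sigma.\]
Fix $w$ and $w'$. Given $y$, the event $w,w'\in K_n$ prescribes the value of
$x$ at $2n-\min\{n,\ell\}$ distinct nodes, so its probability is at most
$4^{-n}2^\ell$. Hence
\begin{equation}\label{energy}
\bE\|\mu_n\|_k^2\le2\iint k^\ell\,2^\ell\,d\mu\,d\mu\le2\|\mu\|_{2k}^2<\infty.
\end{equation}

In particular, each martingale $\mu_n[s]$ is bounded in $L^2$, so it converges
almost surely and in $L^2$. Since $T$ is finitely branching, the limits almost
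surely define a finite measure $\mu_\infty$ on $W$. By compactness, a cylinder
which misses $K^{x,y}$ misses some $K_n$, so
$\supp\mu_\infty\subseteq K^{x,y}$. By \eqref{energy} and Fatou's lemma,
almost surely $\|\mu_\infty\|_k<\infty$ for all $k$. Finally,
\[\bE\,\mu_\infty(W)=\bE\,\mu_0(W)=(\mu\times\lambda)(L)>0.\]
So with positive probability $\mu_\infty\ne0$ and
$\mu_\infty/\mu_\infty(W)\in\bQ$.
\end{proof}

\begin{proposition}\label{crucial}
If $A\subseteq X\times Y$ is thick, then $\bQ$ forces that the set
$\{x\in X:(x,h_{\dot w}(x))\in A\}$ is thick.
\end{proposition}

\begin{proof}
Let $p\in\bQ$ force that $\dot C\in\cK(X)$ has positive measure. By Lemma
\ref{reading} with $\gamma=1$, there are $\mu\le p$ and a Borel map
$H:W\to\cK(X)$ such that $\mu\forces\dot C=H(\dot w)$. Replacing the null
values of $H$ by $X$, we may assume that $\lambda(H(w))>0$ for all $w$. Then
the Borel set
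\[\{(w,x):w\in\supp\mu\text{ and }x\in H(w)\}\]
has a compact subset $L$ with $(\mu\times\lambda)(L)>0$. As $A$ is thick,
Lemma \ref{percolation} gives $(x,y)\in A$ and $\nu\in\bQ$ with
$\supp\nu\subseteq K^{x,y}$. Now $\nu\le\mu$, and $\nu$ forces both
$x\in\dot C$ and $(x,h_{\dot w}(x))=(x,y)\in A$.
\end{proof}

\section{The model: sup-measurable functions}

We first reduce (A) to the following principle.
\begin{enumerate}
\item[$(\star)$] For any two thick sets $A_0,A_1\subseteq X\times Y$ there is
a continuous $h:X\to Y$ such that both sets $\{x:(x,h(x))\in A_i\}$ are thick.
\end{enumerate}
Let $\cA$ be the set of all $\nu\in\Prob(\bR^2)$ whose first marginal $\nu'$
is absolutely continuous with respect to Lebesgue measure. Membership in $\cA$
is absolute, since the $\varepsilon$--$\delta$ criterion for absolute
continuity can be tested on finite unions of rational intervals.

\begin{lemma}\label{reduction}
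Assume $(\star)$.
\begin{enumerate}
\item If $\nu\in\cA$ and $A_0,A_1\subseteq\bR^2$ are $\nu$-thick, then there
is a Borel $g:\bR\to\bR$ such that both sets $\{a:(a,g(a))\in A_i\}$ are
$\nu'$-thick.
\item Statement {\rm(A)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Fact \ref{meas} there is a Borel isomorphism $e:X\to\bR$ carrying
$\lambda$ to $\nu'$, and the Borel map
\[\Psi:X\times Y\to\bR^2,\qquad\Psi(x,y)=\big(e(x),\Phi(\nu^{e(x)},y)\big)\]
carries $\lambda$ to $\nu$. If $C\subseteq X\times Y$ is compact and
$\lambda(C)>0$, then $\Psi[C]$ is analytic, hence $\nu$-measurable, and has
measure at least $\lambda(C)$. So it meets $A_0$ and $A_1$. Thus both sets
$\Psi^{-1}[A_i]$ are thick. Let $h$ be given for them by $(\star)$, and put
$g(a)=\Phi(\nu^a,h(e^{-1}(a)))$. Then $\{a:(a,g(a))\in A_i\}$ is the image
under $e$ of the thick set $\{x:(x,h(x))\in\Psi^{-1}[A_i]\}$.

(2) Let $f:\bR^2\to\bR$ be non-measurable. Choose $c$ such that $A_0=\{f<c\}$
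is non-measurable, and let $A_1$ be its complement. Take Borel hulls
$B_i\supseteq A_i$, so that every measurable subset of $B_i\setminus A_i$ is
null. The set $B_0\cap B_1$ is not null, because it contains
$B_0\setminus A_0$. Let $\nu$ be normalized Lebesgue measure on a compact
non-null subset of $B_0\cap B_1$. Then $\nu\in\cA$, and both $A_i$ are
$\nu$-thick. For $g$ as in (1), the set $\{a:f(a,g(a))<c\}$ and its complement
are both $\nu'$-thick. So this set is not $\nu'$-measurable, and by absolute
continuity it is not Lebesgue measurable. Thus $f$ is not sup-measurable.
\end{proof}

We now define the model. Over a ground model $\bV$ of CH, force with the
countable support iteration
$\langle\bP_\alpha,\dot\bM_\alpha:\alpha<\omega_2\rangle$ in which
\begin{itemize}
\item $\dot\bM_\alpha$ names the forcing $\bQ$ of $\bV_\alpha$ if $\alpha$ is
even (in particular, if $\alpha$ is a limit),
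\item $\dot\bM_\alpha$ names the forcing $\bB$ of $\bV_\alpha$ if $\alpha$ is
odd.
\end{itemize}
By Fact \ref{omega2}, Theorem \ref{law} and Corollary \ref{preserve} apply to
the passage from any $\bV_\alpha$ to $\bV_{\omega_2}$. We need the usual
reflection argument. In its applications, points, compact sets and measures
are regarded as reals.

\begin{lemma}\label{reflect}
If $R\in\bV_{\omega_2}$ is a partial function from reals to reals, then
$R\rest\bV_\delta\in\bV_\delta$ for some limit ordinal $\delta<\omega_2$.
\end{lemma}

\begin{proof}
Work in $\bV$ with a name for $R$. For each $\alpha<\omega_2$ fix a
$\bP_\alpha$-name for an enumeration of the reals of $\bV_\alpha$ in type
$\omega_1$. Relative to it, $R\rest\bV_\alpha$ is coded by a subset of
$\omega_1$. By the $\aleph_2$-cc this subset has a name which involves at most
$\aleph_1$ conditions. So $R\rest\bV_\alpha$ has a $\bP_{\alpha'}$-name
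$\dot R_\alpha$, for some $\alpha'<\omega_2$. Let $\delta<\omega_2$ have
cofinality $\omega_1$ and be closed under $\alpha\mapsto\alpha'$. The sequence
$\langle\dot R_\alpha:\alpha<\delta\rangle$ can be evaluated in $\bV_\delta$,
and by Fact \ref{omega2} the union of its values is $R\rest\bV_\delta$.
\end{proof}

\begin{theorem}\label{first}
The principle $(\star)$, and hence {\rm(A)}, holds in $\bV_{\omega_2}$.
\end{theorem}

\begin{proof}
Let $A_0,A_1\subseteq X\times Y$ be thick. For each compact
$C\subseteq X\times Y$ of positive measure choose a pair
$R(C)=(R_0(C),R_1(C))$ with $R_i(C)\in A_i\cap C$. Take $\delta$ from Lemma
\ref{reflect}. The sets
\[A_i'=\{R_i(C):C\in\bV_\delta\cap\dom R\}\subseteq A_i\]
belong to $\bV_\delta$ and are thick there. The iterand at $\delta$ is $\bQ$;
let $h=h_{w_\delta}$. By Proposition \ref{crucial}, both sets
$\{x:(x,h(x))\in A_i'\}$ are thick in $\bV_{\delta+1}$. By Corollary
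\ref{preserve} they are still thick in $\bV_{\omega_2}$.
\end{proof}

\section{Continuity on a non-null set in the same model}

To apply Lemma \ref{reduction}(1) to the graph of a function, we need a
measure for which the graph is thick. A law provides one.

\begin{theorem}\label{second}
In $\bV_{\omega_2}$, the graph of every $f:\bR\to\bR$ is $\nu$-thick for some
$\nu\in\cA$.
\end{theorem}

\begin{proof}
Otherwise choose, for each $\nu\in\cA$, a compact set $R(\nu)$ which misses
the graph and has $\nu(R(\nu))>0$. Take $\delta$ from Lemma \ref{reflect}. The
iterand at $\delta+1$ adds a real number $a$ which is random over
$\bV_\delta$. The point $z=(a,f(a))$ lies in none of the following sets:
\begin{enumerate}
\item[(i)] $E\times\bR$, where $E$ is a Lebesgue null Borel set coded in
$\bV_\delta$;
\item[(ii)] $R(\nu)$, where $\nu\in\cA\cap\bV_\delta$.
\end{enumerate}
The family of codes of these sets belongs to $\bV_\delta$. So in $\bV_\delta$
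there are a name $\dot z$ and a condition $p$ of the remaining iteration such
that $p$ forces $\dot z$ out of all of them. Let $\nu\in\bV_\delta$ be a law
of $\dot z$ below $p$. It vanishes on the sets in (i), so $\nu\in\cA$. It
vanishes on the sets in (ii), so $\nu(R(\nu))=0$. This is a contradiction.
\end{proof}

\begin{corollary}[Ros{\l}anowski and Shelah \cite{RS}]
If ZFC is consistent, then so is ZFC together with {\rm(A)} and {\rm(B)}.
\end{corollary}

\begin{proof}
Work in $\bV_{\omega_2}$, where $(\star)$ and (A) hold by Theorem \ref{first}.
Let $f:\bR\to\bR$, and take $\nu$ from Theorem \ref{second}. Apply Lemma
\ref{reduction}(1) with both $A_i$ equal to the graph of $f$. We get a Borel
function $g_0$ such that $D=\{a:f(a)=g_0(a)\}$ is $\nu'$-thick. By the
theorems of Lusin and Tietze, some continuous $g:\bR\to\bR$ agrees with $g_0$
on a compact set $K$ with $\nu'(K)>0$. Then $f=g$ on $D\cap K$. This set is
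not $\nu'$-null, and so it is not Lebesgue null.
\end{proof}

\begin{remark}\label{extremal}
Von Weizs\"acker's original concern was extremal extensions of measures. The
introduction of \cite{RS} leaves open whether the following is consistent:
\emph{if $\Sigma$ is a countably generated $\sigma$-algebra on $[0,1]$
containing the Borel sets, and Lebesgue measure extends to $\Sigma$, then the
convex set of all its extensions to $\Sigma$ has an extreme point.} This too
follows from $(\star)$.

Let the sets $E_n$ generate $\Sigma$, and put $f=\sum_n3^{-n}1_{E_n}$. Then
$\Sigma$ consists of the preimages of Borel sets under $a\mapsto(a,f(a))$.
This map carries a given extension to some $\nu\in\cA$ for which the graph of
$f$ is $\nu$-thick. By Lemma \ref{reduction}(1), $f$ agrees with a Borel
function on a set $D\subseteq[0,1]$ of outer Lebesgue measure $1$. So each
$E\in\Sigma$ agrees on $D$ with a Borel set $E'\subseteq[0,1]$, which is
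unique up to a null set. Letting $m(E)$ be the Lebesgue measure of $E'$
defines an extension with $m(E\mathbin{\triangle}E')=0$. If $m$ is the average
of two extensions, then both vanish on all the sets $E\mathbin{\triangle}E'$,
and so both equal $m$.
\end{remark}

\end{document}
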